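\documentclass[10pt]{article}

\usepackage{hyperref}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumerate}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}

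\title{Equality cases from the Anantharam--Jog--Nair inequality\\ to the forward-reverse Brascamp--Lieb inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Aras, Courtade and Zhang found the equality cases of the Anantharam--Jog--Nair inequality, which concerns independent random vectors with finite second moments. We find the equality cases when independence is relaxed to any system of bounds on total correlations. This includes the forward-reverse Brascamp--Lieb inequality, for which the problem was open. We also show that the structure of extremizers persists with no assumption on moments or entropies.
\end{abstract}

\section{Preliminaries}

Our notation follows \cite{ACZ} where possible. Fix Euclidean spaces $(E_i)_{i=1}^k$ and $(E^j)_{j=1}^m$, and put $E_0=\oplus_i E_i$. For $S\subset[k]:=\{1,\dots,k\}$, the coordinate projections onto $E_i$ and $\oplus_{i\in S}E_i$ are $\pi_i$ and $\pi_S$. We abbreviate $x_i=\pi_ix$, $x_S=\pi_Sx$ and $\Sigma_S=\pi_S\Sigma\pi_S^T$. Blocks of an operator always refer to this decomposition of $E_0$.

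Shannon entropy, relative entropy and mutual information are written $h$, $D(\cdot\|\cdot)$ and $I(\cdot\,;\cdot)$. The set $\cP(E)$ consists of the probability measures on $E$ with finite entropy and finite second moments. For a tuple $\mu=(\mu_i)_{i=1}^k$, we write $\mu\in\cP$ if $\mu_i\in\cP(E_i)$ for every $i$. Convolution and convergence of tuples are understood coordinatewise. If $R=\diag(R_1,\dots,R_k)$ is positive definite, $\gamma_R$ is the tuple $(N(0,R_i))_i$. We put $\gamma_s=\gamma_{s\id}$ and $\gamma=\gamma_1$.

A {\bf coupling} of $\mu$ is a random vector $X$ in $E_0$ with $X_i\sim\mu_i$ for each $i$. Its {\bf total correlation} on $S$ is
$$
I_S(X):=D\big(\operatorname{law}(X_S)\,\big\|\otimes_{i\in S}\mu_i\big).
$$
Given $\nu:2^{[k]}\to[0,\infty]$, let $\Pi(\mu;\nu)$ be the set of couplings with $I_S(X)\le\nu(S)$ for all $S$. The basic facts about these sets that we use are collected in Appendix \ref{app}.

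\begin{definition}
A {\bf datum} $(\mathbf c,\mathbf d,\mathbf B,\nu)$ consists of positive numbers $(c_i)_{i=1}^k$ and $(d_j)_{j=1}^m$, linear maps $B_j:E_0\to E^j$, and a function $\nu$ as above. Two data are {\bf equivalent} if they share $\mathbf c,\mathbf d,\nu$ and their maps satisfy $B_j'=A_j^{-1}B_jC^{-1}$, with $A_j$ invertible and $C$ invertible and block-diagonal.
\end{definition}

\section{The inequality with constrained couplings}

The following is immediate from the Gaussian comparison theorem of Aras and Courtade \cite[Theorem 1]{AC}.

\begin{theorem}[\cite{AC}]\label{thm:AC}
For every datum and every $\mu\in\cP$,
\begin{align}
\sum_{i=1}^k c_ih(\mu_i)\le\max_{X\in\Pi(\mu;\nu)}\sum_{j=1}^m d_jh(B_jX)+C_g,\label{eq:main}
\end{align}
where $C_g$ is the smallest constant for which \eqref{eq:main} holds for all Gaussian $\mu$.
\end{theorem}

We are concerned with data for which $C_g<\infty$. Then each $B_j$ is onto, and dilation gives the scaling condition $\sum_ic_i\dim E_i=\sum_jd_j\dim E^j$. The {\bf deficit} $\delta(\mu)\ge0$ is the right side of \eqref{eq:main} minus the left. It is invariant under translations, under common dilations, and under passage to an equivalent datum with $X$ replaced by $CX$. We call $\mu$ an {\bf extremizer} if $\delta(\mu)=0$. A coupling attaining the maximum in \eqref{eq:main} is a {\bf maximizer}.

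For $\nu\equiv0$, \eqref{eq:main} is the Anantharam--Jog--Nair (AJN) inequality \cite{AJN}. For $\nu\equiv\infty$, it is the entropic form of the forward-reverse Brascamp--Lieb inequality \cite{LCCV,CL}, whose functional form reads
\begin{align}
\prod_if_i^{c_i}(x_i)\le\prod_jg_j^{d_j}(B_jx)\ \ \forall x\in E_0
\quad\Longrightarrow\quad
\prod_i\Big(\int f_i\Big)^{c_i}\le e^{C_g}\prod_j\Big(\int g_j\Big)^{d_j}.\label{eq:FRBL}
\end{align}
Aras, Courtade and Zhang \cite{ACZ} settled extremizability and described the extremizers for $\nu\equiv0$, and they recorded the description for $\nu\equiv\infty$ as unknown. General $\nu$ was left open in \cite{AC}. We treat every $\nu$. Section \ref{sec:geom} decides when extremizers exist, Section \ref{sec:ext} describes them, and Section \ref{sec:moments} removes the assumption $\mu\in\cP$.

A small example shows what to expect. With $N(X)=e^{2h(X)/n}$ and $\rho=(1-e^{-2\zeta/n})^{1/2}$, it is proved in \cite{AC} that $X_1,X_2\in\cP(\RR^n)$ satisfy
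\begin{align}
N(X_1)+N(X_2)+2\rho\sqrt{N(X_1)N(X_2)}\le\max_{I(X_1;X_2)\le\zeta}N(X_1+X_2).\label{eq:depEPI}
\end{align}
It was predicted there that the extremizers are Gaussian for $\zeta<\infty$, and are homothetic log-concave laws for $\zeta=\infty$. Both predictions are confirmed in Example \ref{ex:EPI}. In the second case the best coupling lives on a proper subspace of $E_0$. The general picture is similar. The datum determines a subspace $H\subset E_0$, and every extremizer consists of the marginals of one random vector on a translate of $H$. This vector splits into independent factors, one of which is Gaussian. A factor shared by two marginals is log-concave. When $H\ne E_0$ the factors can also constrain each other, which does not happen in the AJN, Brascamp--Lieb or Barthe inequalities (Example \ref{ex:pinch}).

Several other cases were known. For $\nu\equiv\infty$, Courtade and Liu \cite{CL} characterized Gaussian-extremizability, extending \cite{BCCT}, and it was shown in \cite{AC} that extremizability in $\cP$ implies it. The extremizers of \eqref{eq:FRBL} were found by Valdimarsson \cite{Val} for $k=1$, by Dubuc \cite{Dubuc} for the Pr\'ekopa--Leindler inequality, and by B\"or\"oczky, Kalantzopoulos and Xi \cite{BKX} for geometric instances of Barthe's inequality. Ammari \cite{Ammari} showed that extremizable instances of Barthe's inequality are Gaussian-extremizable, and Li and Huang \cite{LH} treated continuous versions of the two one-sided inequalities. For the Shannon--Stam inequality, the moment assumption was removed in \cite{GK,EGK}.

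Our proof uses no stochastic calculus. Its main tool is the doubling argument \cite{Lieb,GN}, in the form developed for couplings in \cite{LCCV,AC}. The use of Lagrange multipliers for the constraints is from \cite{AC}. Independent subspaces come from \cite{Val,ACZ}; see \cite{Courtade} for the corresponding splitting of measures. To these we add a canonical choice of Gaussian coupling, which fixes the space on which the splitting occurs, and a subharmonicity argument, which handles the constraints on Gaussian couplings.

\section{Extremizability and geometricity}\label{sec:geom}

Replacing a coupling of $\gamma_R$ by the Gaussian vector with the same covariance does not decrease any $h(B_jX)$ or increase any $I_S(X)$. So for $\mu=\gamma_R$ the maximum in \eqref{eq:main} may be taken over the laws $N(0,R^{1/2}\Sigma R^{1/2})$ with $\Sigma$ in the compact convex set
$$
\cC:=\big\{\Sigma\ge0:\ \pi_i\Sigma\pi_i^T=\id_{E_i}\text{ for all }i,\ \ \det\Sigma_S\ge e^{-2\nu(S)}\text{ for all }S\big\}.
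$$
For the same reason, every coupling in $\Pi(\gamma;\nu)$ has covariance in $\cC$. Put
$$
L(\Sigma):=\sum_jd_j\log\det(B_j\Sigma B_j^T),\qquad M:=\sum_jd_jB_j^TB_j,\qquad\Lambda:=\diag(c_i\id_{E_i}),
$$
and let $\cO:=\{\Sigma\in\cC:B_j\Sigma B_j^T=\id_{E^j}\text{ for all }j\}$. We write $\cN:=\{S:0<\nu(S)<\infty\}$.

\begin{definition}\label{def:geom}
A datum is {\bf geometric} if there is $\Sigma\in\cO$ such that
\begin{enumerate}[(i)]
\item $\Tr(M\Sigma')\le\Tr(M\Sigma)$ for every $\Sigma'\in\cC$; and
\item $\pi_iM\Sigma\pi_i^T=c_i\id_{E_i}$ for each $i$.
\end{enumerate}
\end{definition}

For $\nu\equiv0$ we have $\cC=\{\id\}$, and this is AJN-geometricity as defined in \cite{ACZ}. Taking traces in (ii) gives the scaling condition. The first lemma shows that the choice of $\Sigma\in\cO$ is immaterial.

\begin{lemma}\label{lem:O}
An element of $\cO$ maximizes $L$ on $\cC$ if and only if it satisfies (i). If such an element exists, then $\cO$ is the set of maximizers of $L$, and the blocks $\pi_iM\Sigma\pi_i^T$ are symmetric and independent of $\Sigma\in\cO$.
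\end{lemma}

\begin{proof}
The concave function $L$ has gradient $M$ at $\Sigma\in\cO$, which gives the first claim. Moreover $L(\Sigma')\le\Tr(M(\Sigma'-\Sigma))$, with equality only if $\Sigma'\in\cO$. Hence $\cO$ is the set of maximizers.

Call $i\ne i'$ linked if they lie in a common $S$ with $\nu(S)=0$. Let $\cC_0$ consist of the positive semidefinite operators with identity diagonal blocks and zero blocks at linked pairs. The constraints indexed by $\cN$ are strict at $\id$. So there are $\lambda_S\ge0$ such that every $\Sigma\in\cO$ maximizes $L(\Sigma)+\sum_{S\in\cN}\lambda_S\log\det\Sigma_S$ on $\cC_0$. By strict concavity, $\Sigma_S$ is constant on $\cO$ when $\lambda_S>0$. The gradient
$$
M_\lambda=M+\sum_{S\in\cN}\lambda_S\pi_S^T\Sigma_S^{-1}\pi_S
$$
is therefore constant on $\cO$, and each $\Sigma\in\cO$ maximizes $\Tr(M_\lambda\,\cdot)$ on $\cC_0$. Since $\id\in\cC_0$, semidefinite duality provides a symmetric $Y\ge M_\lambda$, with off-diagonal blocks only at linked pairs, such that $(Y-M_\lambda)\Sigma=0$ for all $\Sigma\in\cO$. The diagonal blocks of this identity read $\pi_iM\Sigma\pi_i^T=\pi_iY\pi_i^T-\sum_{S\ni i}\lambda_S\id_{E_i}$.
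\end{proof}

Fix a symmetric block-diagonal $A$. For $\Sigma\in\cC$, $z\in\mathbb C$ and $t\in\RR$, define
$$
\varphi_\Sigma(z):=L(e^{zA}\Sigma e^{\bar zA})-2\operatorname{Re}(z)\Tr(\Lambda A),\qquad F(t):=\max_{\Sigma\in\cC}\varphi_\Sigma(t).
$$
Thus $\delta(\gamma_{e^{2tA}})=\frac12F(t)+C_g$. For $\Sigma\in\cO$,
\begin{align}
\varphi_\Sigma(0)=0,\qquad\partial_t\varphi_\Sigma(t)\big|_{t=0}=2\Tr\big(A(M\Sigma-\Lambda)\big).\label{eq:deriv}
\end{align}
For $\nu\equiv\infty$, convexity of $F$ is proved by a different method in \cite{AC}, where it is credited to J.~Liu.

\begin{lemma}\label{lem:convex}
Each $\varphi_\Sigma$ is subharmonic or identically $-\infty$. For real $\theta$, the entrywise real part $\Sigma^\theta$ of $e^{\ii\theta A}\Sigma e^{-\ii\theta A}$ lies in $\cC$, and $\varphi_\Sigma(t+\ii\theta)\le\varphi_{\Sigma^\theta}(t)\le F(t)$. The function $F$ is convex.
\end{lemma}

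\begin{proof}
By the Cauchy--Binet formula, $\det(B_je^{zA}\Sigma e^{\bar zA}B_j^T)$ is a sum of squared moduli of entire functions. Its logarithm is therefore subharmonic or identically $-\infty$. The Hermitian operator $e^{\ii\theta A}\Sigma e^{-\ii\theta A}$ and its complex conjugate have identity diagonal blocks, and their $S$-blocks have determinant $\det\Sigma_S$. Their average is $\Sigma^\theta$, so the second claim follows from concavity of $\log\det$. Hence $F(t)=\sup_\Sigma\sup_\theta\varphi_\Sigma(t+\ii\theta)$. The inner supremum is convex in $t$ by the three lines theorem for subharmonic functions.
\end{proof}

\begin{proposition}\label{prop:geom}
For a geometric datum, $C_g=0$ and $\gamma$ is an extremizer. Moreover, $N(0,\Sigma)$ is a maximizer for $\gamma$ whenever $\Sigma\in\cO$.
\end{proposition}

\begin{proof}
Let $\Sigma\in\cO$. Lemma \ref{lem:O} shows that $N(0,\Sigma)$ is a maximizer and $F(0)=0$. By \eqref{eq:deriv} and (ii), $F(t)\ge\varphi_\Sigma(t)=O(t^2)$. Convexity gives $F\ge0$, and $A$ was arbitrary.
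\end{proof}

Here is the main result of this section.

\begin{theorem}\label{thm:extremizable}
For a datum with $C_g<\infty$, the following are equivalent:
\begin{enumerate}[(i)]
\item There is an extremizer $\mu\in\cP$.
\item There is a Gaussian extremizer.
\item The datum is equivalent to a geometric datum.
\end{enumerate}
\end{theorem}

The proof needs multipliers for non-Gaussian marginals. For $\mu\in\cP$, let $\Pi_0(\mu)$ be the convex set of couplings with $I_S=0$ when $\nu(S)=0$, and $I_S<\infty$ when $S\in\cN$. For $\lambda\in[0,\infty)^{\cN}$, put
$$
\cL_\lambda(X):=\sum_jd_jh(B_jX)-\sum_ic_ih(X_i)+C_g-\sum_{S\in\cN}\lambda_S\big(I_S(X)-\nu(S)\big),\qquad\delta_\lambda(\mu):=\sup_{X\in\Pi_0(\mu)}\cL_\lambda(X).
$$
The independent coupling has finite entropies and satisfies the constraints indexed by $\cN$ strictly. So Lagrange duality gives
\begin{align}
\delta(\mu)=\min_\lambda\delta_\lambda(\mu).\label{eq:lagrange}
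\end{align}
The minimizing $\lambda$ may depend on $\mu$. Let $\alpha$ range over the indices $j$ together with the sets $S$ having $\lambda_S>0$, and put $B_S=\pi_S$ and $d_S=\lambda_S$. With $c_i'=c_i+\sum_{S\ni i}\lambda_S$, we have
\begin{align}
\cL_\lambda(X)=\sum_\alpha d_\alpha h(B_\alpha X)-\sum_ic_i'h(X_i)+\text{const}.\label{eq:augmented}
\end{align}
When $\delta_\lambda(\mu)=0$, we call $X\in\Pi_0(\mu)$ {\bf $\lambda$-optimal} if $\cL_\lambda(X)=0$. In that case every maximizer is $\lambda$-optimal. By strict concavity of entropy, the law of each $B_\alpha X$ is the same for all $\lambda$-optimal $X$.

Given $\mu,\mu'\in\cP$, let $\mu_i^{y}$ be the conditional law of $X_i$ given $X_i+X_i'=y_i$, where $X_i\sim\mu_i$ and $X_i'\sim\mu_i'$ are independent.

\begin{lemma}\label{lem:doubling}
Let $Y\in\Pi_0(\mu*\mu')$ satisfy $\cL_\lambda(Y)>-\infty$. Then $Y=X+X'$ with $X\in\Pi_0(\mu)$ and $X'\in\Pi_0(\mu')$, where $X$ given $Y=y$ is a coupling of $\mu^y$, and
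\begin{align}
\cL_\lambda(X)+\cL_\lambda(X')\ge\cL_\lambda(Y)+\EE\,\delta(\mu^Y)+\sum_\alpha d_\alpha\big[I(B_\alpha X;B_\alpha X')+I(B_\alpha X;Y|B_\alpha Y)\big].\label{eq:doubling}
\end{align}
In particular, $\delta_\lambda(\mu*\mu')\le\delta_\lambda(\mu)+\delta_\lambda(\mu')$. If $Y$ is a maximizer, then also $\EE\,\delta(\mu^Y)\le\delta_\lambda(\mu)+\delta_\lambda(\mu')$.
\end{lemma}

\begin{proof}
We have $\mu^Y\in\cP$ almost surely, because $h(X_i|Y_i)=h(\mu_i)+h(\mu_i')-h(Y_i)$ is finite. Given $Y=y$, let $X$ be a maximizer for $\mu^y$. The choice can be made measurably \cite{BP}, since we maximize upper semicontinuous functions over compact sets. Put $X'=Y-X$. Then $(X_i,X_i')\sim\mu_i\otimes\mu_i'$. Superadditivity of relative entropy with respect to a product measure, followed by \eqref{eq:conditional}, gives
$$
I_S(X)+I_S(X')\le I_S\big((X_i,X_i')_i\big)=I_S\big((X_i,Y_i)_i\big)\le I_S(Y)+\nu(S).
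$$
Hence $X\in\Pi_0(\mu)$ and $X'\in\Pi_0(\mu')$. The chain rule gives $h(X_i)+h(X_i')=h(Y_i)+h(X_i|Y)$ and
$$
h(B_\alpha X)+h(B_\alpha X')=h(B_\alpha Y)+h(B_\alpha X|Y)+I(B_\alpha X;B_\alpha X')+I(B_\alpha X;Y|B_\alpha Y).
$$
Insert these in \eqref{eq:augmented}. The conditional entropies combine into the average over $y$ of $\cL_\lambda(X|Y=y)$, and $\cL_\lambda(X|Y=y)\ge\delta(\mu^y)$. This also shows that they are finite, since second moments bound each of them from above. Finally, a maximizer $Y$ has $\cL_\lambda(Y)\ge0$.
\end{proof}

\begin{proposition}\label{prop:CLT}
If $\delta_\lambda(\mu)=0$ and $R=\diag(\Cov(\mu_i))$, then $\delta_\lambda(\gamma_R)=0$.
\end{proposition}

\begin{proof}
Let $\rho^n$ be the centered and normalized $n$-fold convolution of $\mu$. Lemma \ref{lem:doubling} and scaling give $\delta_\lambda(\rho^n)=0$. By the entropic central limit theorem \cite{Barron,CS}, $\rho^n\to\gamma_R$ in $W_2$ and in entropy. If $G\in\Pi_0(\gamma_R)$ is a nondegenerate Gaussian vector, Lemma \ref{lem:approx} gives $X^n\in\Pi_0(\rho^n)$ with $\cL_\lambda(G)\le\liminf_n\cL_\lambda(X^n)\le0$. For any $X\in\Pi_0(\gamma_R)$, apply this to $G\sim N(0,(1-\epsilon)\Cov(X)+\epsilon R)$ and let $\epsilon\to0$. We get $\cL_\lambda(X)\le\cL_\lambda(N(0,\Cov(X)))\le0$.
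\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:extremizable}]
The implication (i)$\Rightarrow$(ii) follows from \eqref{eq:lagrange} and Proposition \ref{prop:CLT}, and (iii)$\Rightarrow$(i) follows from Proposition \ref{prop:geom}.

For (ii)$\Rightarrow$(iii), let $\gamma_R$ be an extremizer and let $\Sigma$ maximize $L(R^{1/2}\,\cdot\,R^{1/2})$ on $\cC$. We claim that the maps
\begin{align}
B_j':=(B_jR^{1/2}\Sigma R^{1/2}B_j^T)^{-1/2}B_jR^{1/2}\label{eq:normalize}
\end{align}
define a geometric datum. For this datum, $\gamma$ is an extremizer and $\Sigma\in\cO$ maximizes $L$. Lemma \ref{lem:O} gives (i) of Definition \ref{def:geom}. Fix $A$, let $\Sigma_t$ attain $F(t)$, and let $t\downarrow0$ along a sequence for which $\Sigma_t$ converges. The limit $\Sigma_0$ maximizes $L$, so it lies in $\cO$, and
$$
0\le F(t)-F(0)\le\varphi_{\Sigma_t}(t)-\varphi_{\Sigma_t}(0)=2t\Tr\big(A(M\Sigma_0-\Lambda)\big)+o(t).
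$$
By Lemma \ref{lem:O}, we may replace $\Sigma_0$ by $\Sigma$ in the trace, and the diagonal blocks of $M\Sigma$ are symmetric. Since $A$ is arbitrary, (ii) of Definition \ref{def:geom} follows.
\end{proof}

\section{Characterization of extremizers}\label{sec:ext}

By Theorem \ref{thm:extremizable}, we may assume throughout this section that the datum is geometric. Since $\cO$ is convex, one of its elements has a range $H\subset E_0$ containing the ranges of all the others. Let $\Sigma_*$ be the unique maximizer of $\det(\Sigma|_H)$ over $\cO$, and define
$$
V:=\Sigma_*^{1/2}|_H:H\to E_0,\qquad V_i:=\pi_iV,\qquad U_j:=B_jV.
$$
Then $V_iV_i^T=\id$ and $U_jU_j^T=\id$. Hence $P_i:=V_i^TV_i$ and $P^j:=U_j^TU_j$ are orthogonal projections of $H$, onto subspaces $H_i\cong E_i$ and $H^j\cong E^j$. Let $\cA$ be the set of symmetric operators on $H$ that commute with every $P_i$ and every $P^j$.

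The {\bf independent subspaces} $K_1,\dots,K_r$ are the nonzero joint eigenspaces of all these projections. Thus each is an intersection in which every $H_i$ and every $H^j$ appears either as itself or as its orthogonal complement. The {\bf dependent subspace} is $K_0:=(K_1\oplus\dots\oplus K_r)^\perp\subset H$. We write $z_\ell=P_{K_\ell}z$ for the components of $z\in H$. Each $P_{K_\ell}$ lies in $\cA$ and commutes with all of $\cA$. Operators on $K_0$ are extended by zero. Since $V$ is injective, every independent subspace lies in some $H_i$. We call it {\bf shared} if it lies in $H_i$ for at least two indices $i$.

\begin{definition}
A random vector $X=a+VZ$ with $a\in E_0$ is {\bf split} if $Z$ has a density on $H$, its components $Z_0,\dots,Z_r$ are independent, and $Z_0$ is Gaussian with covariance in $\cA$.
\end{definition}

Given densities $f_i$ on $E_i$ and $g_j$ on $E^j$, put
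$$
\Theta_{f,g}(x):=\sum_ic_i\log f_i(x_i)-\sum_jd_j\log g_j(B_jx).
$$

\begin{theorem}\label{thm:main}
Let the datum be geometric and let $\mu\in\cP$. Then $\mu$ is an extremizer if and only if it has a split coupling $X=a+VZ$ for which the densities $f_i$ of $X_i$ and $g_j$ of $B_jX$ satisfy
\begin{align}
\EE\,\Theta_{f,g}(X')\le0\quad\text{for all }X'\in\Pi(\mu;\nu)\text{ with every }h(B_jX')\text{ finite}.\label{eq:dom}
\end{align}
For split couplings, this condition has the following properties.
\begin{enumerate}[(a)]
\item It always holds if $H=E_0$, and in particular if $\nu([k])<\infty$.
\item If $\nu\equiv\infty$, it holds if and only if $\prod_if_i^{c_i}(x_i)\le\prod_jg_j^{d_j}(B_jx)$ for almost every $x\in E_0$.
\item It forces $Z_\ell$ to be log-concave whenever $K_\ell$ is shared.
\end{enumerate}
\end{theorem}

So the extremizers are exactly the marginals of split vectors whenever the total correlation is bounded. We give three examples before the proof.

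\begin{example}
For $\nu\equiv0$ we have $H=E_0$ and $V=\id$, and the $K_\ell$ are the subspaces used in \cite{ACZ}. By \eqref{eq:trace} below, the eigenspaces of $\Cov(Z_0)\in\cA$ are critical in the sense of that paper. Conversely, it is shown there that critical subspaces are invariant under the projections. Theorem \ref{thm:main}(a) thus reduces to the main theorem of \cite{ACZ}.
\end{example}

\begin{example}\label{ex:EPI}
In \eqref{eq:depEPI}, write $X_i=\sigma_i\tilde X_i$ with $\sigma_i>0$ and $\tilde X_i$ having the entropy of a standard Gaussian. Put $\sigma^2=\sigma_1^2+\sigma_2^2+2\rho\sigma_1\sigma_2$. Equality in \eqref{eq:depEPI} means that $(\tilde X_1,\tilde X_2)$ is an extremizer for the datum
$$
B_1x=\frac{\sigma_1x_1+\sigma_2x_2}{\sigma},\quad d_1=1,\quad c_1=\frac{\sigma_1(\sigma_1+\rho\sigma_2)}{\sigma^2},\quad c_2=1-c_1,\quad\nu(\{1,2\})=\zeta.
$$
The off-diagonal block of $\Sigma\in\cC$ has singular values $s_l\le1$ with $\prod_l(1-s_l^2)\ge(1-\rho^2)^n$. Its trace is thus at most $n\rho$, with equality only when the block is $\rho\id$. It follows that the datum is geometric and that $\cO$ consists of this one operator.

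Let $\zeta<\infty$. Then $U_1V_i^T$ is a scalar strictly between $0$ and $1$ for $i=1,2$, so there are no independent subspaces. For $J\in\cA$, the identity $(U_1JU_1^T)(U_1V_i^T)=(U_1V_i^T)(V_iJV_i^T)$ gives $V_1JV_1^T=V_2JV_2^T$. Hence equality holds exactly when $X_1,X_2$ are Gaussian with proportional covariances.

Let $\zeta=\infty$. Then $H$ is the diagonal, which is a single shared subspace, and the inequality in (b) follows from log-concavity. Hence equality holds exactly when $X_1$ is log-concave and $X_2$ has the law of $\tau X_1+b$ for some $\tau>0$ and $b\in\RR^n$.
\end{example}

\begin{example}\label{ex:pinch}
Condition \eqref{eq:dom} cannot in general be replaced by log-concavity. Take $\nu\equiv\infty$, three real coordinates, $\mathbf c=(\frac12,\frac12,1)$, $\mathbf d=(1,\frac12,\frac12)$ and $0<\beta<1$. With $u=(x_1+x_2)/2$ and $v=(x_1-x_2)/2$, let
$$
B_1x=u,\qquad B_2x=x_3+\beta v,\qquad B_3x=x_3-\beta v.
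$$
Since $x^T(\Lambda-M)x=(1-\beta^2)v^2$, the datum is geometric and $H=\{x_1=x_2\}$. Up to translation, the split vectors are $(Z_1,Z_1,Z_2)$ with $Z_1,Z_2$ independent. If their densities are $e^{-\phi}$ and $e^{-\psi}$, the condition in (b) reads
$$
\psi(x_3+\beta v)+\psi(x_3-\beta v)-2\psi(x_3)\le\phi(u+v)+\phi(u-v)-2\phi(u).
$$
For $C^2$ functions, Taylor's formula shows that this is equivalent to $\beta^2\sup\psi''\le\inf\phi''$. Thus $Z_2$ need not be log-concave, while $Z_1$ must be uniformly log-concave to a degree that depends on $Z_2$.
\end{example}

\subsection{Proof of Theorem \ref{thm:main}}

We prove sufficiency together with (a) and (b), then necessity, and finally (c). For $J\in\cA$, the block-diagonal operator $A=\diag(V_iJV_i^T)$ satisfies $AV=VJ$. Therefore $\Tr(V^TMVJ)=\Tr(A\Sigma_*M)=\Tr(\Lambda A)$, that is,
\begin{align}
\sum_jd_j\Tr(P^jJ)=\sum_ic_i\Tr(P_iJ),\qquad J\in\cA.\label{eq:trace}
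\end{align}
Taking $J=P_{K_\ell}$ with $\ell\ge1$ gives
\begin{align}
\sum_{j:K_\ell\subset H^j}d_j=\sum_{i:K_\ell\subset H_i}c_i.\label{eq:weights}
\end{align}
If $\nu(S)<\infty$, then $(\Sigma_*)_S$ is invertible, so the spaces $(H_i)_{i\in S}$ are linearly independent. In particular:
\begin{align}
\text{if $\nu(S)<\infty$, each independent subspace lies in $H_i$ for at most one $i\in S$.}\label{eq:atmostone}
\end{align}

The next two statements need no assumption on moments or entropies.

\begin{lemma}\label{lem:split}
Let $X$ be split, with marginals $\mu$, and let $f_i,g_j$ be the densities of $X_i,B_jX$. Then $X\in\Pi(\mu;\nu)$ and $\EE\,\Theta_{f,g}(X)=0$. If $H=E_0$, then $\Theta_{f,g}(X')$ is integrable with nonpositive mean for every $X'\in\Pi(\mu;\nu)$ such that each $B_jX'$ has a density.
\end{lemma}

\begin{proof}
By translation, assume $a=0$ and $\EE Z_0=0$. Let $J\in\cA$ equal $\Cov(Z_0)^{-1/2}$ on $K_0$ and zero on $K_0^\perp$. Let $G$ be standard Gaussian on $H$. If $\nu(S)<\infty$, then \eqref{eq:atmostone} gives $I_S(VZ)=I_S(VZ_0)$ and $I_S(VG)=I_S(VG_0)$. The vectors $VZ_0$ and $VG_0$ are related in law by an invertible block-diagonal map. Hence $I_S(X)=I_S(VG)\le\nu(S)$.

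Each of $f_i(V_iz)$ and $g_j(U_jz)$ is a product of a Gaussian density and the densities of those $Z_\ell$ whose subspaces lie in $H_i$ or $H^j$, respectively. In $\Theta_{f,g}(Vz)$, the latter densities cancel by \eqref{eq:weights}. The Gaussian normalizing constants cancel by \eqref{eq:trace}, applied to $\log(2\pi\Cov(Z_0))$. Thus, wherever the densities of the $Z_\ell$ are positive and finite,
\begin{align}
2\Theta_{f,g}(Vz)=q(Jz),\qquad q(w):=\sum_jd_j|U_jw|^2-\sum_ic_i|V_iw|^2.\label{eq:quadratic}
\end{align}
Since $JZ$ has the law of $G_0$, \eqref{eq:trace} gives $\EE\,\Theta_{f,g}(X)=0$.

Now let $H=E_0$ and write $X'=VZ'$. For $\ell\ge1$, the component $Z'_\ell$ is determined by one marginal and has the law of $Z_\ell$. So \eqref{eq:quadratic} applies almost surely at $Z'$. Take $G$ independent of $X'$, and put $W=JZ'+(G-G_0)$. Each $V_iW=(V_iJV_i^T)X_i'+V_i(G-G_0)$ is standard Gaussian. The terms $V_i(G-G_0)$ are independent of each other, since no subspace is shared. Data processing gives $VW\in\Pi(\gamma;\nu)$, and so
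$$
\EE\,q(W)=\Tr(M\Cov(VW))-\Tr(M\Sigma_*)\le0.
$$
Finally, $\EE\,q(G-G_0)=0$ by \eqref{eq:trace}, so $\EE\,q(JZ')=\EE\,q(W)\le0$.
\end{proof}

\begin{lemma}\label{lem:closed}
Let $X^n$ be split, and suppose that each $X_i^n$ converges weakly to an absolutely continuous law $\mu_i$. Then $\mu$ has a split coupling. Its components are weak limits of translates of the corresponding components of a subsequence.
\end{lemma}

\begin{proof}
Write $X^n=a^n+VZ^n$ with $a^n\perp H$. Since $(X^n)$ is tight, we may assume $a^n\to a$ and $Z^n\to Z$ in law. The components of $Z$ are independent, and $Z_0$ is Gaussian with covariance in $\cA$. For $\ell\ge1$, the component $Z_\ell$ is a surjective affine image of some marginal, so it has a density. If $e\in K_0$ were a nonzero null vector of $\Cov(Z_0)$, some $P_ie$ would be one too, and $\mu_i$ would be singular.
\end{proof}

\begin{lemma}\label{lem:linear}
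Let $\mu\in\cP$ and $X\in\Pi(\mu;\nu)$ satisfy $\sum_jd_jh(B_jX)=\sum_ic_ih(\mu_i)$. Let $f_i,g_j$ be the densities of $X_i,B_jX$. Then $\mu$ is an extremizer if and only if \eqref{eq:dom} holds. For $\nu\equiv\infty$, \eqref{eq:dom} is equivalent to the inequality in Theorem \ref{thm:main}(b).
\end{lemma}

\begin{proof}
If \eqref{eq:dom} holds, then $h(B_jX')\le-\EE\log g_j(B_jX')$ gives $\delta(\mu)=0$. Conversely, suppose $\delta(\mu)=0$. Let $X'$ be as in \eqref{eq:dom}, let $q_j$ be the density of $B_jX'$, and put $m_j=(1-\epsilon)g_j+\epsilon q_j$. Since $\Pi(\mu;\nu)$ is convex,
$$
\sum_jd_jh(g_j)\ge\sum_jd_jh(m_j)\ge\sum_jd_j\Big((1-\epsilon)h(g_j)-\epsilon\int q_j\log m_j\Big).
$$
Thus $-\sum_jd_j\int q_j\log m_j\le\sum_ic_ih(\mu_i)$. Now $\log m_j\le\log^+(g_j+q_j)$, which is integrable against $q_j$. Letting $\epsilon\to0$ and using Fatou's lemma proves \eqref{eq:dom}.

Let $\nu\equiv\infty$. If the inequality in (b) holds almost everywhere, it holds at each $x$ for which all $x_i$ and $B_jx$ are points of approximate continuity of the respective densities, because $\pi_i$ and $B_j$ are onto. Hence
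\begin{align}
\Theta_{f,g}(X')\le0\text{ almost surely, for every coupling $X'$ of $\mu$ such that each $B_jX'$ has a density.}\label{eq:as}
\end{align}
This implies \eqref{eq:dom}. Conversely, assume \eqref{eq:dom}. Let $\rho$ be $\otimes_i\mu_i$ conditioned on a set of positive measure, and put $\mu_i^\epsilon=(\mu_i-\epsilon\rho_i)/(1-\epsilon)$, where $\rho_i$ are the marginals of $\rho$. For small $\epsilon$ we have $\mu^\epsilon\in\cP$. If $X^\epsilon$ is a maximizer for $\mu^\epsilon$, then \eqref{eq:main} gives
$$
\EE\,\Theta_{f,g}(X^\epsilon)\ge-\sum_ic_iD(\mu_i^\epsilon\|\mu_i)=O(\epsilon^2).
$$
Apply \eqref{eq:dom} to the coupling $(1-\epsilon)\operatorname{law}(X^\epsilon)+\epsilon\rho$ of $\mu$, divide by $\epsilon$, and let $\epsilon\to0$. We obtain $\int\Theta_{f,g}\,d\rho\le0$. Therefore $\Theta_{f,g}\le0$ almost everywhere on the set where $\prod_if_i(x_i)>0$.
\end{proof}

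\begin{proof}[Sufficiency, and parts (a) and (b)]
A split coupling of $\mu\in\cP$ has components of finite entropy and variance. By Lemma \ref{lem:split}, it satisfies the hypothesis of Lemma \ref{lem:linear}. These two lemmas give sufficiency, (a) and (b). They also reduce necessity to showing that every extremizer has a split coupling.
\end{proof}

For necessity we prepare three lemmas. The first is where the definition of $\Sigma_*$ is used.

\begin{lemma}\label{lem:pinch}
Let $A$ be symmetric and block-diagonal, with spectral projections $(Q_a)$, and put $\bar\Sigma=\sum_aQ_a\Sigma_*Q_a$.
\begin{enumerate}[(i)]
\item If $\bar\Sigma\in\cO$, then $AV=VJ$ for a symmetric $J$ that commutes with every $P_i$.
\item Suppose $A$ preserves a subspace $H'\supset H$, and $B_jA=A^jB_j$ on $H'$ for symmetric operators $A^j$. Then $AV=VJ$ with $J\in\cA$.
\end{enumerate}
\end{lemma}

\begin{proof}
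(i) The range of $\bar\Sigma$ is $\sum_aQ_aH$, and it lies in $H$. So each $Q_a$ preserves $H$. Fischer's inequality gives $\det(\bar\Sigma|_H)\ge\det(\Sigma_*|_H)$, whence $\bar\Sigma=\Sigma_*$. Thus $A$ commutes with $\Sigma_*$, and we may take $J=A|_H$. From $V_iJ=(\pi_iA\pi_i^T)V_i$ we see that $P_iJ$ is symmetric, so $J$ commutes with $P_i$.

(ii) The $Q_a$ are block-diagonal, so $\bar\Sigma\in\cC$ by Fischer's inequality. For every polynomial $p$, we have $B_jp(A)V=p(A^j)U_j$. Hence $B_jQ_aV=Q_a^jU_j$, where $Q_a^j$ is the spectral projection of $A^j$ at $a$, and $a$ runs over both spectra. This gives $B_j\bar\Sigma B_j^T=\sum_aQ_a^j=\id$, so (i) applies. Finally, $U_jJ=A^jU_j$ shows that $J$ commutes with $P^j$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Let $\gamma_R$ be an extremizer. Then $R^{1/2}V=Ve^J$ for some $J\in\cA$. The geometric datum \eqref{eq:normalize} has the same $\Sigma_*$, $P_i$ and $P^j$ as the given one.
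\end{lemma}

\begin{proof}
Take $A=\frac12\log R$. Then $F\ge0$ is convex with $F(0)=F(1)=0$, so $F=0$ on $[0,1]$. Let $\Sigma\in\cO$. By Lemma \ref{lem:convex}, $\varphi_\Sigma\le0$ on the strip $0\le\operatorname{Re}z\le1$. At the boundary point $0$, this subharmonic function is smooth, vanishes, and has zero normal derivative by \eqref{eq:deriv}. Hopf's lemma shows that it vanishes at an interior point. By the maximum principle and continuity, it vanishes on the closed strip.

In particular $\varphi_\Sigma(1)=F(1)$, so $\Sigma$ belongs to the set $\cO$ of the datum \eqref{eq:normalize}. Exchanging the roles of the two data shows that their sets $\cO$ coincide, and hence so do their operators $\Sigma_*$.

Next, $\varphi_{\Sigma_*}(\ii\theta)=0$ implies $\Sigma_*^\theta\in\cO$ for all $\theta$. Averaging over $\theta$ in longer and longer intervals gives $\bar\Sigma\in\cO$. By Lemma \ref{lem:pinch}(i), $AV=VJ$ with $J$ symmetric and commuting with each $P_i$. Then $\varphi_{\Sigma_*}(t)=\sum_jd_j\log\det(U_je^{2tJ}U_j^T)-2t\Tr(\Lambda A)$. This vanishes on $[0,1]$, and its second derivative at $0$ is $4\sum_jd_j\|(\id-P^j)JP^j\|_{\mathrm{HS}}^2$. So $J\in\cA$. Finally, $B_j'V=(U_je^{2J}U_j^T)^{-1/2}U_je^J=U_j$.
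\end{proof}

The third lemma replaces the Fourier argument of \cite{Val,ACZ}, and needs no growth estimate. Its proof is the classical observation that the centre of a cubic form is commutative \cite{Harrison}.

\begin{lemma}\label{lem:cubic}
If $\Phi:H\to\RR$ is smooth and $\nabla^2\Phi(z)\in\cA$ for all $z$, then $\Phi(z)=\sum_{\ell=0}^r\Phi_\ell(z_\ell)$, where $\Phi_0$ is a polynomial of degree at most two.
\end{lemma}

\begin{proof}
The Hessian commutes with each $P_{K_\ell}$, which gives the additive decomposition. Let $T$ be the third derivative of $\Phi$ at a point, and let $P,P'$ be any two of the projections $P_i,P^j$. Each of them can be moved from any argument of the symmetric form $T$ to any other. So
$$
T(PP'x,y,w)=T(x,Py,P'w)=T(Px,y,P'w)=T(P'Px,y,w).
$$
The subspace $W=\{x:T(x,\cdot,\cdot)=0\}$ is therefore invariant under the projections and contains the ranges of their commutators. Hence they commute on $W^\perp$, which is then spanned by joint eigenvectors. Thus $K_0\subset W$.
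\end{proof}

\begin{proof}[Necessity]
Let $\mu$ be an extremizer. Choose $\lambda$ with $\delta_\lambda(\mu)=0$, and let $R=\diag(\Cov(\mu_i))$. Proposition \ref{prop:CLT} gives $\delta_\lambda(\gamma_R)=0$. By Lemma \ref{lem:transfer}, the datum \eqref{eq:normalize} has the same split vectors as the given one, and $R^{1/2}$ maps split vectors to split vectors. Passing to that datum, we may assume
$$
\delta_\lambda(\mu)=\delta_\lambda(\gamma)=0.
$$

\smallskip\noindent{\bf Step 1: An identity for the scores.}
The $\lambda$-optimal couplings of $\gamma$ form a convex set. This set is preserved by passing to the Gaussian vector with the same covariance. Choose a Gaussian member $G$ whose covariance has maximal range $H'$. Then every $\lambda$-optimal coupling of $\gamma$ takes values in $H'$. Since $N(0,\Sigma_*)$ is one of them, $H\subset H'$, and all of them have standard Gaussian images under each $B_j$.

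Fix $s>0$. Let $X^\circ$ be a maximizer for $\mu$, independent of $G$, and put $Y=X^\circ+\sqrt s\,G\in\Pi_0(\mu*\gamma_s)$. We claim that $Y$ is $\lambda$-optimal. Apply Lemma \ref{lem:doubling}, with $\mu'=\gamma_s$, to a maximizer $\tilde Y$ for $\mu*\gamma_s$. All terms in \eqref{eq:doubling} must vanish. So the two summands of $\tilde Y$ are $\lambda$-optimal, and their images under each $B_\alpha$ are independent. Thus $B_\alpha\tilde Y$ has the law of $B_\alpha Y$, and the claim follows from \eqref{eq:augmented}.

Now apply Lemma \ref{lem:doubling} to $Y$ itself, obtaining $Y=X+X'$. Again all terms in \eqref{eq:doubling} vanish. Therefore $X'\in H'$ almost surely, $B_jX'\sim N(0,s\id)$ is independent of $B_jX$, and $\EE[B_jX'|Y]=\EE[B_jX'|B_jY]$. Let $F_i$ and $G_j$ be the densities of $Y_i$ and $B_jY$, which are smooth and positive. Put
$$
u(y)=\big(\nabla\log F_i(y_i)\big)_{i=1}^k,\qquad v_j=\nabla\log G_j.
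$$
Differentiating the Gaussian convolutions gives $\EE[X'|Y]=-s\,u(Y)$ and $\EE[B_jX'|B_jY]=-s\,v_j(B_jY)$. Consequently
\begin{align}
u(y)\in H',\qquad B_ju(y)=v_j(B_jy)\label{eq:scores}
\end{align}
almost surely at $y=Y$. By continuity, \eqref{eq:scores} holds on the support of $Y$, which contains an affine space $y_0+H'$. Each $F_i$ tends to zero at infinity, so we may choose $y_0$ to maximize $\prod_iF_i(y_i)$ on this space. Then $u(y_0)$ is orthogonal to $H'$ and lies in $H'$. Hence $u(y_0)=0$.

\smallskip\noindent{\bf Step 2: Splitting.}
Differentiate \eqref{eq:scores} along $H'$. For $y\in y_0+H'$, the symmetric block-diagonal operator $\nabla u(y)$ satisfies the hypothesis of Lemma \ref{lem:pinch}(ii), with $A^j=\nabla v_j(B_jy)$. Since $u(y_0)=0$, it follows that $u(y_0+Vz)=Vw(z)$ for a smooth map $w:H\to H$ with $\nabla w(z)\in\cA$ and $w(0)=0$. As $\nabla w$ is symmetric, $w=\nabla\Phi$. Lemma \ref{lem:cubic} gives, up to a constant,
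$$
\Phi(z)=-\tfrac12z_0^TJz_0+\sum_{\ell=1}^r\Phi_\ell(z_\ell),\qquad J\in\cA.
$$
The gradient of $z\mapsto\log F_i(\pi_iy_0+V_iz)$ is $P_iw(z)$. Hence
$$
F_i(\pi_iy_0+V_iz)\ \propto\ \exp\Big(-\tfrac12z_0^TP_iJz_0+\sum_{\ell\ge1:\,K_\ell\subset H_i}\Phi_\ell(z_\ell)\Big).
$$
Since every $F_i$ is integrable, every $e^{\Phi_\ell}$ is integrable and $J$ is positive definite on each $P_iK_0$. Then $J$ is positive definite on $K_0$, because any eigenvector has some nonzero projection $P_i$ with the same eigenvalue. Let $Z$ have density proportional to $e^\Phi$. The last display shows that $y_0+VZ$ is a split coupling of $\mu*\gamma_s$. Letting $s\to0$ and using Lemma \ref{lem:closed}, we obtain a split coupling of $\mu$.
\end{proof}

\begin{proof}[Proof of part (c)]
Let $X=VZ$ be a split coupling of an extremizer, and let $K=K_\ell$ be shared. Put $\mathcal I=\{i:K\subset H_i\}$ and $\mathcal J=\{j:K\subset H^j\}$. For $x\in K^{\mathcal I}$, let $\iota x\in E_0$ have coordinates $V_ix_i$ for $i\in\mathcal I$ and zero otherwise. For $j\in\mathcal J$, put $b_j(x)=P_KU_j^TB_j\iota x\in K$. Then $b_j(z,\dots,z)=z$. Definition \ref{def:geom}(ii) says that $\sum_jd_jU_j^TB_j\pi_i^T=c_iV_i^T$ after restriction to $V_iK$ and projection onto $K$. This is the identity
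\begin{align}
\sum_{j\in\mathcal J}d_jb_j(x)=\sum_{i\in\mathcal I}c_ix_i.\label{eq:mean}
\end{align}

\smallskip\noindent{\bf Step 1: Reduction to $K$.}
Let $\xi=(\xi_i)_{i\in\mathcal I}$ be any coupling of copies of $Z_\ell$, independent of $Z^\perp=Z-Z_\ell$. By \eqref{eq:atmostone}, the vector $X'=VZ^\perp+\iota\xi$ lies in $\Pi(\mu;\nu)$. Conditioning on $\xi$ shows that $h(B_jX')-h(B_jX)$ is at least $h(b_j(\xi))-h(Z_\ell)$ for $j\in\mathcal J$, and is nonnegative for other $j$. Since $X$ is a maximizer,
\begin{align}
\sum_{j\in\mathcal J}d_jh(b_j(\xi))\le\sum_{j\in\mathcal J}d_jh(Z_\ell)=\sum_{i\in\mathcal I}c_ih(Z_\ell).\label{eq:reduced}
\end{align}
The same construction applies with $Z$ standard Gaussian. In that case $\Cov(X')\in\cC$, and Definition \ref{def:geom}(i) gives
\begin{align}
\sum_{j\in\mathcal J}d_j\EE|b_j(\xi)|^2\le\sum_{j=1}^md_j\EE|B_j\iota\xi|^2\le\sum_{j\in\mathcal J}d_j\dim K.\label{eq:reducedG}
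\end{align}
By \eqref{eq:mean} and \eqref{eq:reducedG}, the unconstrained datum $((c_i)_{\mathcal I},(d_j)_{\mathcal J},(b_j)_{\mathcal J})$ is geometric, with $\Sigma$ the covariance of the diagonal coupling. By \eqref{eq:reduced}, copies of $Z_\ell$ form an extremizer for it. By Lemma \ref{lem:doubling}, so do copies of $Z_\ell$ convolved with $N(0,s\id)$, for any $s>0$. Write the density of this convolution as $e^{-\phi}$. It suffices to prove that $\phi$ is convex, and then let $s\to0$.

Apply Lemma \ref{lem:linear} to the diagonal coupling. It shows that
\begin{align}
\sum_{j\in\mathcal J}d_j\psi(b_j(x))\le\sum_{i\in\mathcal I}c_i\psi(x_i),\qquad x\in K^{\mathcal I},\label{eq:cone}
\end{align}
holds for $\psi=\phi$, and likewise for $\psi=|\cdot|^2$. By \eqref{eq:weights} and \eqref{eq:mean}, it also holds for affine $\psi$.

\smallskip\noindent{\bf Step 2: A two-point set.}
Let $\cT$ be the family of nonempty compact $T\subset K$ with $b_j(T^{\mathcal I})\subset T$ for all $j\in\mathcal J$. It is closed under translations, point reflections and nonempty intersections. If $T\in\cT$ and $\psi$ is continuous and satisfies \eqref{eq:cone}, then the set of minimizers of $\psi$ on $T$ is in $\cT$, by \eqref{eq:weights}. The same is true with $K$ in place of $T$ when $\psi$ is coercive.

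Suppose $\phi$ is not convex. For small $\epsilon>0$, the function $\phi+\epsilon|\cdot|^2$ is superlinear and not convex. Take a supporting affine function of its convex envelope at a point where the two differ. Subtracting it yields a function satisfying \eqref{eq:cone} whose set of minimizers is not convex. By the Bunt--Motzkin theorem \cite[Section 1.2]{Schneider}, some point has at least two nearest points in that set. Hence $\cT$ has a member that lies on a sphere and has at least two points.

Among such members, choose $T$ of least affine dimension. It lies on a sphere in its affine hull. If $T$ had three points, two of them, $p$ and $p'$, would not be antipodal. Then $T\cap(p+p'-T)\in\cT$ would contain $p$ and $p'$ and lie on two distinct spheres, so it would have smaller dimension. Thus, after translation, $T=\{0,e\}$ with $e\ne0$.

\smallskip\noindent{\bf Step 3: Contradiction.}
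Each linear map $b_j$ sends $\{0,e\}^{\mathcal I}$ into $\{0,e\}$, and sends $(e,\dots,e)$ to $e$. So on $(\RR e)^{\mathcal I}$ it is one of the coordinate maps. Let $\xi$ couple standard Gaussians on $K$ so that their components along $e$ are independent and their components orthogonal to $e$ coincide. Each $b_j(\xi)$ is then standard Gaussian, so equality holds throughout \eqref{eq:reducedG}. Hence $B_j\iota\xi=U_jb_j(\xi)$ for $j\in\mathcal J$, and $B_j\iota\xi=0$ otherwise. With $Z$ standard Gaussian, this gives $\Cov(X')\in\cO$, so $\iota\xi\in H$ almost surely. But for $y\in H$, the vector $P_KV_i^Ty_i$ is the same for all $i\in\mathcal I$. This forces the $\xi_i$ to coincide, which is impossible since $|\mathcal I|\ge2$.
\end{proof}

\section{Extremizers without moment assumptions}\label{sec:moments}

Outside $\cP$, the individual entropies in \eqref{eq:main} may be infinite or undefined. We therefore combine them into one expectation. For a tuple $\mu$ of arbitrary probability densities $f_i$, define
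$$
\delta(\mu):=C_g+\sup_X\EE\,\Theta_{f,q}(X).
$$
The supremum is over those $X\in\Pi(\mu;\nu)$ for which each $B_jX$ has a density, denoted $q_j$. An expectation is read as $+\infty$ if the positive part is not integrable. On $\cP$ this is the earlier deficit. If $\nu\equiv0$ and all entropies are finite, it is the usual deficit in the AJN inequality.

\begin{theorem}\label{thm:nomoments}
Let $C_g<\infty$, and let $\mu$ be any tuple of absolutely continuous probability measures. Then $\delta(\mu)\ge0$. Suppose that $\delta(\mu)=0$ or, more generally, that $\mu$ is the limit in total variation of tuples $\mu^n\in\cP$ with $\delta(\mu^n)\to0$. Then the datum is equivalent to a geometric one. In the geometric coordinates, $\mu$ has a split coupling whose components on shared subspaces are log-concave.

Conversely, for a geometric datum with $H=E_0$, the marginals of every split vector have $\delta(\mu)=0$.
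\end{theorem}

\begin{corollary}\label{cor:FRBL}
Let $\nu\equiv\infty$ and $C_g<\infty$. Suppose that nonnegative functions $f_i,g_j$ with finite positive integrals satisfy the hypothesis of \eqref{eq:FRBL} almost everywhere, and give equality in its conclusion. Then the datum is equivalent to a geometric one. In the geometric coordinates, there is a split $X$, with log-concave components on shared subspaces, such that $f_i$ and $g_j$ are multiples of the densities of $X_i$ and $B_jX$.
\end{corollary}

Conversely, for a geometric datum, the densities of $X_i$ and $B_jX$ give equality in \eqref{eq:FRBL} whenever they satisfy its hypothesis, since $C_g=0$. So Corollary \ref{cor:FRBL} and Theorem \ref{thm:main}(b) describe the same structure, and the former applies to all integrable functions.

\begin{remark}
The statement about sequences in Theorem \ref{thm:nomoments} is qualitative and assumes that they converge. For the Shannon--Stam inequality, \cite{EGK} proves stability without that assumption. Also, outside $\cP$ we make no claim that \eqref{eq:dom} is necessary for every $\nu$.
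\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:nomoments}]
Replacing $g_j$ by $q_j$ subtracts $\sum_jd_jD(q_j\|g_j)\ge0$ from $\EE\,\Theta_{f,g}(X')$, so the converse follows from Lemma \ref{lem:split}. For the rest, let $\cG$ be the set of total variation limits of sequences $\mu^n\in\cP$ with $\delta(\mu^n)\to0$. It is closed in total variation. We will show that it contains every $\mu$ with $\delta(\mu)=0$, and that the extremizers in $\cP$ are dense in it. Theorems \ref{thm:extremizable} and \ref{thm:main} and Lemma \ref{lem:closed} then complete the proof, since weak limits of log-concave laws are log-concave.

\smallskip\noindent{\bf Step 1: Mixtures.}
Suppose $\mu_i=\sum_np_{i,n}\rho_{i,n}$ with $\rho_{i,n}\in\cP(E_i)$ and $\Ent(p_i):=-\sum_np_{i,n}\log p_{i,n}<\infty$. Let $N_i\sim p_i$ be independent. Given $N$, let $X$ be a maximizer for $\rho^N:=(\rho_{i,N_i})_i$. By \eqref{eq:conditional}, $X\in\Pi(\mu;\nu)$. We have $\mu_i\ge p_{i,n}\rho_{i,n}$ and $-\EE[\log q_j(B_jX)|N=n]\ge h(B_jX|N=n)$. Hence
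$$
C_g+\EE[\Theta_{f,q}(X)|N]\ge\delta(\rho^N)+\sum_ic_i\log p_{i,N_i}.
$$
Averaging, and discarding all but one of the nonnegative deficits, we obtain
\begin{align}
\delta(\mu)\ge\Big(\prod_ip_{i,1}\Big)\,\delta\big((\rho_{i,1})_i\big)-\sum_ic_i\Ent(p_i).\label{eq:pieces}
\end{align}
For general $\mu$, partition each $E_i$ by the increasing sets $\{|x|\le r_n,\ |\log f_i(x)|\le r_n\}$, and let $\rho_{i,n}$ be the conditioned laws. If $r_1$ is large and $r_n$ grows fast enough, then $1-p_{i,1}$ and $\Ent(p_i)$ are as small as we wish. So \eqref{eq:pieces} shows that $\delta(\mu)\ge0$, and that $\delta(\mu)=0$ implies $\mu\in\cG$.

\smallskip\noindent{\bf Step 2: Gaining a moment.}
Let $\mu\in\cG$ have finite moments of order $p\ge0$, and let $\eta>0$. We find an element of $\cG$ within $\eta$ of $\mu$ that has finite moments of order $p+1$.

Let $X_i,X_i'\sim\mu_i$ be independent, put $Y_i=X_i+\tau X_i'$, and let $\mu_i^y$ be the law of $X_i$ given $Y_i=y_i$. Let $b>1$, $t>0$ and $|x|\ge2t$. The set $\{\tau\in[1,b]:|x+\tau x'|\le t\}$ is empty unless $|x'|\ge|x|/(2b)$, and its length is at most $2t/|x'|$. Thus
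$$
\int_1^b\mathbb P\big(|x+\tau X_i'|\le t\big)\,d\tau\le\frac{4tb}{|x|},\qquad\text{and so}\qquad\int_1^b\EE\big[|X_i|^{p+1}1_{\{|Y_i|\le t\}}\big]\,d\tau<\infty.
$$
It follows that, for almost every $\tau>1$, the law $\mu_i^Y$ almost surely has a finite moment of order $p+1$. Moreover, $\EE\|\mu_i^Y-\mu_i\|_{TV}\to0$ as $\tau\to\infty$, by continuity of translation in $L^1$ applied to $Y_i/\tau=X_i'+X_i/\tau$. Fix a large $\tau$ outside the exceptional null set. By Lusin's theorem, there are compact $C_i\subset E_i$ with $\mathbb P(Y_i\notin C_i)<1/(2k)$ on which $y_i\mapsto\mu_i^y$ is continuous in total variation, stays within $\eta$ of $\mu_i$, and has finite moments of order $p+1$.

Let $\mu^n\to\mu$ be as in the definition of $\cG$. Let $Y^n$ be a maximizer for the convolution of $\mu^n$ with its dilate by $\tau$, and let $(\mu^n)^y$ be the corresponding conditional laws. Use Lemma \ref{lem:doubling} with the multiplier that attains \eqref{eq:lagrange} for $\mu^n$. This gives $\EE\,\delta((\mu^n)^{Y^n})\le2\delta(\mu^n)\to0$. For each $i$, the joint law of $(X_i,Y_i)$ built from $\mu_i^n$ converges in total variation to the one built from $\mu_i$. Hence $\EE\|(\mu_i^n)^{Y^n}-\mu_i^{Y^n}\|_{TV}\to0$, and $\mathbb P(Y^n\in\prod_iC_i)\ge1/2$ for large $n$. We may therefore choose $y^n\in\prod_iC_i$ with
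$$
(\mu^n)^{y^n}\in\cP,\qquad\delta\big((\mu^n)^{y^n}\big)\to0,\qquad\big\|(\mu_i^n)^{y^n}-\mu_i^{y^n}\big\|_{TV}\to0\ \text{ for each }i.
$$
For any limit point $y$ of $(y^n)$, the tuple $\mu^y$ lies in $\cG$ and has the required properties. Applying this step twice shows that tuples with finite second moments are dense in $\cG$.

\smallskip\noindent{\bf Step 3: Smoothing.}
Let $\mu\in\cG$ have finite second moments, and put $R=\diag(\Cov(\mu_i))$. By Lemma \ref{lem:doubling} and \eqref{eq:lagrange}, a linear combination of $N$ independent copies of a tuple in $\cP$ has at most $N$ times its deficit. So all nonzero linear combinations of independent copies of $\mu$ lie in $\cG$. Centered and normalized sums of such copies converge to $\gamma_R$ in total variation, by Prokhorov's local limit theorem \cite{Prokhorov,BC}. Hence $\rho^s:=\mu*\gamma_{sR}$ lies in $\cG\cap\cP$ for every $s>0$. Since $\rho^s\to\mu$ as $s\to0$, it remains to prove that $\delta(\rho^s)=0$.

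Let $X\in\Pi(\rho^s;\nu)$ and $\eta>0$. Adding independent noise with law $N(0,\eta R)$ gives $X^\eta\in\Pi(\rho^{s+\eta};\nu)$, with $h(X^\eta)$ finite and $h(B_jX^\eta)\ge h(B_jX)$. Take $\sigma^n\in\cP$ converging to $\rho^{s+\eta}$ in total variation, with $\delta(\sigma^n)\to0$. Replace each $\sigma_i^n$ by the normalized minimum of $\sigma_i^n$ and $\rho_i^{s+\eta}$. The deficits still tend to zero, by \eqref{eq:pieces} with two components. By dominated convergence, the new tuples converge to $\rho^{s+\eta}$ in $W_2$ and in entropy. Lemma \ref{lem:approx} now gives
$$
\sum_jd_jh(B_jX)\le\sum_jd_jh(B_jX^\eta)\le\sum_ic_ih(\rho_i^{s+\eta})-C_g.
$$
Letting $\eta\to0$ and using upper semicontinuity of entropy, we conclude that $\delta(\rho^s)=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FRBL}]
Normalize all the functions to be probability densities, and let $\mu$ be the tuple $(f_i)$. The assumptions become $\prod_if_i^{c_i}\le e^{-C_g}\prod_jg_j^{d_j}\circ B_j$ almost everywhere. As in \eqref{eq:as}, every coupling $X$ of $\mu$ whose images $B_jX$ have densities $q_j$ satisfies $\Theta_{f,g}(X)\le-C_g$ almost surely. Therefore
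$$
C_g+\EE\,\Theta_{f,q}(X)\le-\sum_jd_jD(q_j\|g_j).
$$
Thus $\delta(\mu)=0$, and Theorem \ref{thm:nomoments} gives a split coupling $X$ in geometric coordinates. For this coupling the left side is zero by Lemma \ref{lem:split}. Hence $q_j=g_j$ for every $j$.
\end{proof}

\appendix

\section{Facts about couplings}\label{app}

For fixed marginals, $I_S$ is convex and weakly lower semicontinuous in the law of $X$. By data processing, it does not increase when the coordinates are passed through independent channels, and $I_S(X+X')\le I_S(X)+I_S(X')$ for independent $X,X'$. For $\mu\in\cP$, the set $\Pi(\mu;\nu)$ is thus convex and compact in the Wasserstein metric $W_2$. Entropy is upper semicontinuous in $W_2$, concave, and strictly concave where finite. So maximizers exist. Testing with the independent coupling shows that they have every $h(B_jX)$ finite when the $B_j$ are onto.

Let $N=(N_i)_{i=1}^k$ be random, and suppose that $X$ given $N=n$ lies in $\Pi((\rho_i^{n_i})_i;\nu)$, where the $i$th marginal depends only on $n_i$. The chain rule and convexity of relative entropy give
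\begin{align}
I_S\big((X_i,N_i)_i\big)\le I_S(N)+\nu(S).\label{eq:conditional}
\end{align}

The last lemma strengthens an approximation used in \cite{AC}.

\begin{lemma}\label{lem:approx}
Let $\rho^n,\rho\in\cP$, with $\rho_i^n\to\rho_i$ in $W_2$ and $h(\rho_i^n)\to h(\rho_i)$ for each $i$. Let $X$ be a coupling of $\rho$ with finite entropy. There are couplings $X^n$ of $\rho^n$ such that $I_S(X^n)\le I_S(X)$ for all $S$, and $\liminf_nh(BX^n)\ge h(BX)$ for every surjective linear map $B$.
\end{lemma}

\begin{proof}
Let $X_i^n$ be the image of $X_i$ under the optimal transport map from $\rho_i$ to $\rho_i^n$. Then $X^n\to X$ in $L^2$, and data processing gives the bounds on $I_S$. In particular,
$$
h(X^n)=\sum_ih(\rho_i^n)-I_{[k]}(X^n)\ge h(X)-o(1).
$$
Let $W^n$ be the orthogonal projection of $X^n$ onto $\ker B$. Up to a constant that depends only on $B$,
$$
h(X^n)-h(BX^n)=\tfrac12\EE|W^n|^2-D\big(\operatorname{law}(BX^n,W^n)\,\big\|\operatorname{law}(BX^n)\otimes N(0,\id)\big).
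$$
Relative entropy is jointly lower semicontinuous, so the upper limit of the left side is at most $h(X)-h(BX)$. Combining the two displays proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ammari} B.~Ammari. Regularized Brascamp--Lieb inequalities via optimal transport and study of equality cases. arXiv:2603.21267, 2026.

\bibitem{AJN} V.~Anantharam, V.~Jog and C.~Nair. Unifying the Brascamp--Lieb inequality and the entropy power inequality. \emph{IEEE Trans. Inform. Theory} 68 (2022), 7665--7684.

\bibitem{AC} E.~Aras and T.~A.~Courtade. Entropy inequalities and Gaussian comparisons. arXiv:2206.14182, 2022.

\bibitem{ACZ} E.~Aras, T.~A.~Courtade and A.~Zhang. Equality cases in the Anantharam--Jog--Nair inequality. arXiv:2206.11809, 2022.

\bibitem{BC} V.~Bally and L.~Caramellino. Asymptotic development for the CLT in total variation distance. \emph{Bernoulli} 22 (2016).

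\bibitem{Barron} A.~R.~Barron. Entropy and the central limit theorem. \emph{Ann. Probab.} 14 (1986).

\bibitem{BCCT} J.~Bennett, A.~Carbery, M.~Christ and T.~Tao. The Brascamp--Lieb inequalities: finiteness, structure and extremals. \emph{Geom. Funct. Anal.} 17 (2008).

\bibitem{BKX} K.~J.~B\"or\"oczky, P.~Kalantzopoulos and D.~Xi. The case of equality in geometric instances of Barthe's reverse Brascamp--Lieb inequality. arXiv:2203.01428, 2022.

\bibitem{BP} L.~D.~Brown and R.~Purves. Measurable selections of extrema. \emph{Ann. Statist.} 1 (1973).

\bibitem{CS} E.~A.~Carlen and A.~Soffer. Entropy production by block variable summation and central limit theorems. \emph{Comm. Math. Phys.} 140 (1991).

\bibitem{Courtade} T.~A.~Courtade. Rigid characterizations of probability measures through independence, with applications. arXiv:2403.06615, 2024.

\bibitem{CL} T.~A.~Courtade and J.~Liu. Euclidean forward-reverse Brascamp--Lieb inequalities: finiteness, structure, and extremals. \emph{J. Geom. Anal.} 31 (2021).

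\bibitem{Dubuc} S.~Dubuc. Crit\`eres de convexit\'e et in\'egalit\'es int\'egrales. \emph{Ann. Inst. Fourier} 27 (1977).

\bibitem{EGK} N.~El Fartass, L.~Gavalakis and I.~Kontoyiannis. $L^1$ stability of the entropy power inequality in $\RR^d$ without moment assumptions. arXiv:2611.27790, 2026.

\bibitem{GK} L.~Gavalakis and I.~Kontoyiannis. Conditions for equality and stability in Shannon's and Tao's entropy power inequalities. arXiv:2509.14021, 2025.

\bibitem{GN} Y.~Geng and C.~Nair. The capacity region of the two-receiver Gaussian vector broadcast channel with private and common messages. \emph{IEEE Trans. Inform. Theory} 60 (2014).

\bibitem{Harrison} D.~K.~Harrison. A Grothendieck ring of higher degree forms. \emph{J. Algebra} 35 (1975).

\bibitem{LH} A.-J.~Li and Q.~Huang. Continuous Grassmannian Brascamp--Lieb inequalities and their equality cases. arXiv:2611.16720, 2026.

\bibitem{Lieb} E.~H.~Lieb. Gaussian kernels have only Gaussian maximizers. \emph{Invent. Math.} 102 (1990).

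\bibitem{LCCV} J.~Liu, T.~A.~Courtade, P.~W.~Cuff and S.~Verd\'u. A forward-reverse Brascamp--Lieb inequality: entropic duality and Gaussian optimality. \emph{Entropy} 20 (2018), 418.

\bibitem{Prokhorov} Yu.~V.~Prokhorov. A local theorem for densities. \emph{Dokl. Akad. Nauk SSSR} 83 (1952).

\bibitem{Schneider} R.~Schneider. \emph{Convex Bodies: The Brunn--Minkowski Theory}. Second edition, Cambridge University Press, 2014.

\bibitem{Val} S.~I.~Valdimarsson. Optimisers for the Brascamp--Lieb inequality. \emph{Israel J. Math.} 168 (2008).

\end{thebibliography}

\end{document}
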